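\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dW}{d_{\mathcal{W}}}
\newcommand{\op}[1]{\|#1\|_{op}}
\newcommand{\hs}[1]{\|#1\|_{H.S.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Short Proof of the Multivariate Wasserstein Bound via Exchangeable
Pairs, with a Corrected Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
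\maketitle

\noindent{\bf Abstract:} We give a short, self-contained proof of the
Wasserstein bound of Fang and Koike for multivariate normal approximation via
exchangeable pairs. It rests on an algebraic identity and on the trapezoidal
rule for one function of one real variable. No Stein operator, bounds on
derivative tensors or smoothing inequality are needed. One constant in the
original statement has to be corrected: with the coefficient $\sqrt{2/\pi}$ in
the second term, the bound is false in every dimension $d\geq2$. We prove it
under the original hypotheses with the smallest valid coefficient, which is less
than $1$, and with an improved constant in the fourth-moment term.

\medskip

\noindent{\bf AMS 2010 subject classification:} 60F05, 62E17

\noindent{\bf Keywords and phrases:} Central limit theorem, exchangeable pairs,
Stein's method, trapezoidal rule, Wasserstein distance

\section{Introduction and Main Results}\label{sec1}

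Let $W$ and $Z$ be integrable random vectors in $\R^d$. Their Wasserstein
distance is
\[
\dW(W,Z):=\sup_h|\E h(W)-\E h(Z)|,
\]
where $h$ ranges over the functions that are $1$-Lipschitz for the Euclidean
norm $|\cdot|$. For $d=1$ and normal $Z$, \citet{St86} bounded this distance
through the first three moments of $W'-W$, where $(W,W')$ is an exchangeable
pair with linear regression. Multivariate versions, mostly for smoother test
functions, are due to \citet{ChMe08}, \citet{ReRo09} and \citet{Me09}.
\citet{FaKo22} reached Lipschitz test functions by working with fourth moments.
The purpose of this note is to give a simpler proof of their theorem.

\medskip

\textbf{Basic setting.}\quad Let $(W,W')$ be random vectors in $\R^d$ with
$\mathcal{L}(W,W')=\mathcal{L}(W',W)$ and $\E|W|^4<\infty$, and put $D:=W'-W$.
Fix a $\sigma$-algebra $\G\supset\sigma(W)$, an invertible matrix $\Lambda$ and
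a positive definite symmetric matrix $\Sigma$. The random vector $R$ and the
random matrix $E$ are determined by
\begin{equation}\label{eq:RE}
\E[\Lambda^{-1}D\,|\,\G]=-(W+R),\qquad
\tfrac12\E[(\Lambda^{-1}D)D^\top\,|\,\G]=\Sigma+E.
\end{equation}
Let $Z\sim N(0,\Sigma)$. We write $\op{\cdot}$ and $\hs{\cdot}$ for the operator
and Hilbert--Schmidt norms, and set
\[
\kappa_d:=\frac{\E|\xi|}{\sqrt d}\qquad\text{for }\xi\sim N(0,I_d).
\]
Thus $\kappa_1=\sqrt{2/\pi}$, $\kappa_2=\sqrt\pi/2$, and $\kappa_d<1$ for all
$d$.

\begin{theorem}[Wasserstein bound]\label{t1}
In the basic setting, for every $d\geq1$,
\begin{equation}\label{eq:main}
\begin{split}
\dW(W,Z)\leq{}&\E|R|+\kappa_d\op{\Sigma^{-1/2}}\,\E\hs{E}\\
&+6^{-1/4}\op{\Sigma^{-1/2}}^{3/2}\big(\E|W|^2\vee\tr\Sigma\big)^{1/4}
\sqrt{\E[|\Lambda^{-1}D||D|^3]}.
\end{split}
\end{equation}
\end{theorem}

Theorem 1.1 of \citet{FaKo22} has the same hypotheses and the same three terms.
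It has the larger constant $(\pi/8)^{1/4}$ in place of $6^{-1/4}$, and it has
$\sqrt{2/\pi}$ in place of $\kappa_d$. With the latter coefficient the statement
is false for every $d\geq2$. Indeed, take $W=W'=0$ and $\Lambda=\Sigma=I_d$.
Then $R=D=0$ and $E=-I_d$, so it would assert that
\[
\E|\xi|=\dW(0,Z)\leq\sqrt{2d/\pi}.
\]
But $|\xi|>d^{-1/2}\sum_j|\xi_j|$ almost surely when $d\geq2$, which gives
$\E|\xi|>\sqrt{2d/\pi}$. The same example gives equality in \eqref{eq:main}. The
correction is therefore the least possible, and the next result shows that
normalizing $W$ does not avoid it.

\begin{proposition}[Optimality of $\kappa_d$]\label{p1}
Fix $d$ and $\Sigma=I_d$. If $\kappa_d$ is replaced by a smaller number, and
$6^{-1/4}$ by any finite constant, then \eqref{eq:main} fails for some pair with
$\E W=0$ and $\Cov(W)=I_d$.
\end{proposition}

\begin{remark}
The coefficient $\sqrt{2/\pi}$ is inherited from the Hessian estimate in
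\citet[Lemma 2, Point 4]{Me09}. The proof of that estimate uses
$\E|M\xi|\leq\sqrt{2/\pi}\,\op{M}$, which holds for matrices $M$ of rank one but
not for $M=I_d$, $d\geq2$. The correction costs a factor less than
$\sqrt{\pi/2}$, so it affects none of the convergence rates in \citet{FaKo22}.
\end{remark}

\medskip

\textbf{The proof and earlier work.}\quad The original proof expands the Stein
operator by the multivariate Taylor formula and applies the result to
Ornstein--Uhlenbeck smoothings of $h$. It then needs Hilbert--Schmidt and
injective norm bounds for their derivative tensors, drawn from \citet{Me09} and
\citet{Ra19}, a smoothing inequality, and a choice of smoothing parameter in
three cases. A second route is that of \citet{Bo20} and \citet{FaKo23}, continued
by \citet{ZhXi26} and \citet{FSWW26}. It reaches the stronger $p$-Wasserstein
distances, and uses a transportation inequality, the score function, a truncation
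of $D$ and an infinite Hermite expansion.

We rotate $W$ into $Z$ and estimate the velocity of the rotation. By
\eqref{eq:RE} alone, the velocity is the sum of an $R$ term, an $E$ term and a
remainder. The remainder is the error of the trapezoidal rule for a function on
$[0,1]$ that exchangeability makes odd about $1/2$. At small angles we use the
length of the velocity instead. Only the first derivative of $h$ appears, and no
result from the papers above is used.

Several ideas are borrowed. The rotation is the interpolation of Maurey and
Pisier \citep{Pi86}, which also underlies \citet{Ra19} and \citet{FaKo22}. The
vector that we compare with the velocity is the part of degree at most one of the
Hermite series of \citet{Bo20}, who built on \citet{LNP15}. That symmetry gains
one order in the remainder is the key observation of \citet{FaKo22}, and a
minimum of two bounds is integrated over time in \citet[Theorem 2.1]{FaKo23}. Our
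contribution is to stop at degree one and to evaluate the remainder exactly, by
\eqref{eq:trap} below. This is what makes the rest of the machinery unnecessary.

\medskip

\textbf{Two consequences.}\quad Theorems 1.2 and 1.3 of \citet{FaKo22} follow in
a few lines, with the same correction and with smaller fourth-moment constants.
Let $M_1(h)$ be the Lipschitz constant of $h$, and $M_3(h)$ that of its Hessian
in the operator norm.

\begin{corollary}[Smooth function bound]\label{c1}
In the basic setting, if $h$ is twice differentiable and $M_1(h),M_3(h)<\infty$,
then
\begin{align*}
|\E h(W)-\E h(Z)|\leq{}&M_1(h)\big(\E|R|+\kappa_d\op{\Sigma^{-1/2}}\E\hs{E}\big)\\
&+\frac{\op{\Sigma^{-1/2}}}{18\sqrt{2\pi}}M_3(h)\,\E[|\Lambda^{-1}D||D|^3].
\end{align*}
\end{corollary}

\begin{corollary}[Continuous version]\label{c2}
Let $W,\G,\Lambda,\Sigma,Z$ be as above. For each $t>0$ let $(W,W+D_t)$ be
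exchangeable. Suppose that, as $t\downarrow0$,
\[
t^{-1}\E[D_t\,|\,\G]\to-\Lambda(W+R),\qquad
t^{-1}\E[D_tD_t^\top\,|\,\G]\to2\Lambda\Sigma+S\qquad\text{in }L^1
\]
for some random vector $R$ and random matrix $S$, and that
$\limsup_{t\downarrow0}t^{-1}\E(D_t)_j^4\leq\rho_j$ for $1\leq j\leq d$. Then
\begin{align*}
\dW(W,Z)\leq{}&\E|R|+\frac{\kappa_d}{2}\op{\Sigma^{-1/2}}\E\hs{\Lambda^{-1}S}\\
&+6^{-1/4}\op{\Sigma^{-1/2}}^{3/2}\big(\E|W|^2\vee\tr\Sigma\big)^{1/4}
\Big(d\,\op{\Lambda^{-1}}\sum_{j=1}^d\rho_j\Big)^{1/2}.
\end{align*}
\end{corollary}

\section{Proofs}

\subsection{Proof of the main result}\label{sec2.1}

Take $Z=\Sigma^{1/2}\xi$, where $\xi\sim N(0,I_d)$ is independent of
$\G\vee\sigma(W')$, and put
\[
V:=\Lambda^{-1}D,\qquad A:=\sqrt{\E|W|^2\vee\tr\Sigma},\qquad
B:=\frac{\sqrt6}{24}\op{\Sigma^{-1/2}}^3\,\E[|V||D|^3].
\]
Exchangeability enters through the following lemma.

\begin{lemma}\label{l1}
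If $F:\R^d\to\R^d$ is measurable, $|F|\leq1$ and $t>0$, then
\[
T:=\E\Big[V\cdot F(W+tZ)\Big(1+\frac{D\cdot\Sigma^{-1}Z}{2t}\Big)\Big]
\qquad\text{satisfies}\qquad|T|\leq\frac{B}{t^3}.
\]
\end{lemma}

\begin{proof}
Let $v:=\Sigma^{-1/2}D/t$, let $\phi$ be the density of $\xi$, and define
\[
g(u):=\E[V\cdot F(W+uD+tZ)]
=\E\int_{\R^d}V\cdot F(W+t\Sigma^{1/2}z)\,\phi(z-uv)\,dz.
\]
Only $\phi$ depends on $u$ in the last expression. The $k$-th derivative of the
inner integral is $O(|V||v|^k)$ uniformly in $u$, and this is integrable for
$k\leq3$. Hence $g\in C^3$, and
\begin{align*}
g'(u)&=\E\big[V\cdot F(W+uD+tZ)\,(v\cdot\xi)\big],\\
g'''(u)&=\E\big[V\cdot F(W+uD+tZ)\,\{(v\cdot\xi)^3-3|v|^2(v\cdot\xi)\}\big].
\end{align*}
The first formula says that $T=g(0)+\frac12g'(0)$. Given $(W,W')$, the variable
$v\cdot\xi$ has the law of $|v|\xi_1$, and $\E(\xi_1^3-3\xi_1)^2=6$. So the second
formula gives $|g'''|\leq\sqrt6\,\E[|V||v|^3]\leq24B/t^3$.

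Swapping $W$ and $W'$ turns $V$ into $-V$ and $W+uD$ into $W+(1-u)D$. Therefore
$g(u)=-g(1-u)$, so that $g(1)=-g(0)$ and $g'(1)=g'(0)$. Two integrations by parts
now give
\begin{equation}\label{eq:trap}
\int_0^1u(1-u)g'''(u)\,du=g'(0)+g'(1)-2\{g(1)-g(0)\}=4T.
\end{equation}
Since $\int_0^1u(1-u)\,du=1/6$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By mollification it suffices to consider smooth $h$ with $|\nabla h|\leq1$. For
$0<\alpha<\pi/2$ write $c=\cos\alpha$, $s=\sin\alpha$ and $X=cW+sZ$. Then
\[
\E h(Z)-\E h(W)=\int_0^{\pi/2}J(\alpha)\,d\alpha,\qquad
J(\alpha):=\E[\nabla h(X)\cdot(cZ-sW)].
\]
We bound $J$ in two ways. First,
$|J(\alpha)|\leq(c^2\tr\Sigma+s^2\E|W|^2)^{1/2}\leq A$. Second, \eqref{eq:RE} and
the independence of $Z$ give the identity
\[
cZ-sW=sR-cE\Sigma^{-1}Z
+s\,\E\Big[V\Big(1+\frac{c}{2s}D\cdot\Sigma^{-1}Z\Big)\,\Big|\,\G,Z\Big],
\]
because the last term equals $-s(W+R)+c(\Sigma+E)\Sigma^{-1}Z$. Take the inner
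product with $\nabla h(X)$, which is $\G\vee\sigma(Z)$-measurable, and then the
expectation. This yields
\begin{equation}\label{eq:J}
|J(\alpha)|\leq s\,\E|R|+c\,\E|E\Sigma^{-1}Z|+s|T|,
\end{equation}
where $T$ is as in Lemma \ref{l1} with $F(x)=\nabla h(cx)$ and $t=\tan\alpha$.
Since $s\leq\alpha\leq t$, the lemma gives $s|T|\leq B/\alpha^2$. Using the better
of the two bounds at each angle, we obtain
\[
\dW(W,Z)\leq\E|R|+\E|E\Sigma^{-1}Z|
+\int_0^\infty\min\Big\{A,\frac{B}{\alpha^2}\Big\}\,d\alpha.
\]
The integral equals $2\sqrt{AB}$, which is the last term of \eqref{eq:main}.

It remains to bound the middle term. If $M$ is a fixed matrix and
$\mu_1,\dots,\mu_d$ are the eigenvalues of $M^\top M$, then
$\E|M\xi|=\E(\sum_j\mu_j\xi_j^2)^{1/2}$. This is a concave symmetric function of
the $\mu_j$, so it does not decrease when each is replaced by their mean
$\hs{M}^2/d$. Thus $\E|M\xi|\leq\kappa_d\hs{M}$. Conditioning on $\G$ and taking
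$M=E\Sigma^{-1/2}$ gives
\begin{equation}\label{eq:kappa}
\E|E\Sigma^{-1}Z|\leq\kappa_d\op{\Sigma^{-1/2}}\,\E\hs{E},
\end{equation}
which completes the proof.
\end{proof}

\subsection{Proofs of the other results}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $Y$ have mean zero, covariance $I_d$ and a finite fourth moment. Let
$\beta\sim\mathrm{Bernoulli}(p)$ with $p>0$, let $\xi,\xi'\sim N(0,I_d)$, and take
all four independent. For $0<\lambda<1$ define the exchangeable pair
\[
(W,W'):=\begin{cases}
(Y,Y)&\text{if }\beta=1,\\
\big(\xi,\,(1-\lambda)\xi+\sqrt{2\lambda-\lambda^2}\,\xi'\big)&\text{if }\beta=0.
\end{cases}
\]
The law of $W$ does not depend on $\lambda$, and it has mean zero and covariance
$I_d$. With $\Lambda=\lambda I_d$ and $\G=\sigma(Y,\beta,\xi)$ we have
\[
R=-\beta Y,\qquad E=-\beta I_d+(1-\beta)\frac\lambda2(\xi\xi^\top-I_d),\qquad
\E[|\Lambda^{-1}D||D|^3]=O(\lambda).
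\]
Suppose that \eqref{eq:main} holds for all these pairs, with $\kappa$ in place of
$\kappa_d$ and some constant in place of $6^{-1/4}$. Testing with $h(x)=|x|$ and
letting $\lambda\downarrow0$ gives
\[
p(\E|\xi|-\E|Y|)\leq p\,\E|Y|+\kappa p\sqrt d.
\]
Now let $Y$ be $N(0,I_d/q)$ with probability $q$ and $0$ otherwise. Then
$\E|Y|=\sqrt q\,\E|\xi|$, and letting $q\downarrow0$ gives $\kappa\geq\kappa_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By scaling and mollification, assume that $h$ is smooth and $M_1(h)\leq1$. In the
proof of Lemma \ref{l1}, with $F(x)=\nabla h(cx)$ and $t=s/c$, let the first two
derivatives fall on $F$ and only the third on $\phi$. This gives
\[
|g'''|\leq c^2M_3(h)\,\E\big[|V||D|^2|v\cdot\xi|\big]
\leq\frac{c^3}{s}\sqrt{\frac2\pi}\,M_3(h)\op{\Sigma^{-1/2}}\,\E[|V||D|^3].
\]
By \eqref{eq:trap}, $|T|\leq\sup|g'''|/24$. Integrate \eqref{eq:J}, using
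\eqref{eq:kappa} and $\int_0^{\pi/2}\cos^3\alpha\,d\alpha=2/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Apply Theorem \ref{t1} to $(W,W+D_t)$ with the matrix $t\Lambda$. As
$t\downarrow0$, the vector and the matrix defined by \eqref{eq:RE} converge in
$L^1$ to $R$ and $\frac12\Lambda^{-1}S$. Moreover,
\[
\E[|(t\Lambda)^{-1}D_t||D_t|^3]\leq d\,\op{\Lambda^{-1}}\sum_{j=1}^dt^{-1}\E(D_t)_j^4.
\]
Taking the upper limit proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bonis(2020)]{Bo20}
T. Bonis (2020). Stein's method for normal approximation in Wasserstein distances
with application to the multivariate central limit theorem.
\emph{Probab. Theory Related Fields} \textbf{178}, 827--860.

\bibitem[Chatterjee and Meckes(2008)]{ChMe08}
S. Chatterjee and E. Meckes (2008). Multivariate normal approximation using
exchangeable pairs. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{4},
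257--283.

\bibitem[Fang and Koike(2022)]{FaKo22}
X. Fang and Y. Koike (2022). New error bounds in multivariate normal
approximations via exchangeable pairs with applications to Wishart matrices and
fourth moment theorems. \emph{Ann. Appl. Probab.} \textbf{32}, 602--631.
Statements are quoted from arXiv:2004.02101.

\bibitem[Fang and Koike(2023)]{FaKo23}
X. Fang and Y. Koike (2023). From $p$-Wasserstein bounds to moderate deviations.
\emph{Electron. J. Probab.} \textbf{28}. arXiv:2205.13307.

\bibitem[Fang et al.(2026)]{FSWW26}
X. Fang, Z.-Y. Su, J. Wang and X. Wang (2026). Sharp fourth-moment Wasserstein
CLT bounds. arXiv:2610.35354.

\bibitem[Ledoux et al.(2015)]{LNP15}
M. Ledoux, I. Nourdin and G. Peccati (2015). Stein's method, logarithmic Sobolev
and transport inequalities. \emph{Geom. Funct. Anal.} \textbf{25}, 256--306.

\bibitem[Meckes(2009)]{Me09}
E. Meckes (2009). On Stein's method for multivariate normal approximation. In
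\emph{High Dimensional Probability V: The Luminy Volume}, IMS Collections
\textbf{5}, 153--178. Statements are quoted from arXiv:0902.0333.

\bibitem[Pisier(1986)]{Pi86}
G. Pisier (1986). Probabilistic methods in the geometry of Banach spaces. In
\emph{Probability and Analysis}, Lecture Notes in Math. \textbf{1206}, 167--241.
Springer.

\bibitem[Rai\v{c}(2019)]{Ra19}
M. Rai\v{c} (2019). A multivariate central limit theorem for Lipschitz and smooth
test functions. arXiv:1812.08268.

\bibitem[Reinert and R\"ollin(2009)]{ReRo09}
G. Reinert and A. R\"ollin (2009). Multivariate normal approximation with Stein's
method of exchangeable pairs under a general linearity condition.
\emph{Ann. Probab.} \textbf{37}, 2150--2173.

\bibitem[Stein(1986)]{St86}
C. Stein (1986). \emph{Approximate Computation of Expectations}. IMS Lecture
Notes--Monograph Series \textbf{7}.

\bibitem[Zhang and Xie(2026)]{ZhXi26}
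Y. Zhang and Q. Xie (2026). Gaussian approximation in Wasserstein-$p$: Markovian
martingale differences and stochastic approximation. arXiv:2609.09480.

\end{thebibliography}

\end{document}
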